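\documentclass[12pt]{amsart}
\usepackage{times,amssymb}
\numberwithin{equation}{section}

\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\va}{\varphi}
\newcommand{\tM}{\widetilde M}
\newcommand{\tF}{\widetilde F}
\newcommand{\tN}{\widetilde N}
\newcommand{\tO}{\widetilde{\mathcal O}}
\newcommand{\mF}{\mathcal F}
\newcommand{\mN}{\mathcal N}
\newcommand{\mI}{\mathcal I}
\newcommand{\tmF}{\widetilde{\mathcal F}}
\newcommand{\BB}{\mathrm{BB}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Smooth dependence of Baum-Bott residues on parameters}
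\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the continuity theorem of Bracci and Suwa
for Baum-Bott residues. It shows that the residues are $C^\infty$
functions of the deformation parameter.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mF$ be a singular holomorphic foliation of rank $p$ on a complex
manifold of dimension $n$. P. Baum and R. Bott \cite{BB} showed that the
characteristic classes of degree $d>n-p$ of its normal sheaf are
concentrated at the singular set, each compact component of which carries
a residue. Beyond isolated singularities these residues are hard to
compute. F. Bracci and T. Suwa \cite{BS} proved that they are continuous in
smooth families, so that one can compute them by perturbing the foliation.

The purpose of this note is to give a simpler proof of that theorem. The
terms in the statement are recalled in Sections \ref{def} and \ref{fiber}.

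\begin{theorem}\label{intro}
Let $\tmF=\{\mF_t\}$ be a deformation of foliations of rank $p$ on a
deformation $\pi:\tM\to P$ of $n$-dimensional complex manifolds $M_t$,
and assume that its normal sheaf has a $C^\infty$ locally free resolution.
Let $S'$ be a connected component of the singular set, isolated from the
other components and proper over $P$, and put $S_t:=S'\cap M_t$. Let $\va$
be a homogeneous symmetric polynomial of degree $d>n-p$, and let
$\tilde\tau$ be a smooth $(2n-2d)$-form on $\tM$ whose restriction $\tau_t$
to each $M_t$ is closed. Then
\[
t\longmapsto \BB_\va(\mF_t;S_t)(\tau_t)
\]
is a $C^\infty$ function on $P$.
\end{theorem}

This is \cite[Thm.~5.5]{BS}, with smoothness in place of continuity. Two
points which are implicit there need to be spelled out.

First, the statement in \cite{BS} asks only that each $S_t$ be compact, and
read literally it is false (Example \ref{escape}). Isolation and
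properness enter the proof given there when $S'$ is enclosed in a region
free of other singularities, and integrals over the slices of that region
are taken to vary continuously. We deduce Theorem \ref{intro} from a local
statement, Theorem \ref{main}, which assumes neither condition.

Second, as in \cite[(5.4)]{BS}, the residue on $M_t$ is formed with the
restriction of the given resolution. Our proof does not need this
restriction to be a resolution. We check separately that it is one whenever
the sheaf-theoretic fiber of $\tmF$ is a subsheaf of the tangent sheaf of
$M_t$ (Proposition \ref{exact}).

The argument of \cite{BS} develops flat partial connections over the sheaf
of fiberwise holomorphic functions and proves a relative Bott vanishing
theorem for them. It then builds a \v{C}ech-de Rham cocycle, and integrates
it over the slices of a region whose boundary is transverse to every
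fiber. We need none of these steps. A connection can be restricted to a
fiber before its curvature is computed, so ordinary Bott vanishing is
enough. A cut-off function replaces the cocycle, the region and the
boundary integral. What remains is to write down connections on $\tM$,
and this takes one formula and one splitting.

The ingredients are classical. The description of the residue by a
compactly supported form is the original one of \cite{BB}, where it is also
proved that residues of degree $d>n-p+1$ are rigid in holomorphic families.
Formula \eqref{bott} is Bott's connection, and the plan of choosing the
connections on the total space is that of \cite{BS}. For a single
foliation, explicit connections and cut-offs are used by Kaufmann,
L\"ark\"ang and Wulcan \cite{KLW} to construct residue currents. Our
contribution is to observe that these tools alone give the theorem.

Sections \ref{def} and \ref{fiber} contain the definitions, with a proof
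that the residue is well defined. The theorem is proved in Section
\ref{res}. Section \ref{examples}, on which the proof does not depend,
deals with the two points above.

\section{Deformation of manifolds and foliations}\label{def}

We keep the setting of \cite{BS}. A \emph{deformation of manifolds} is a
$C^\infty$ surjection $\pi:\tM\to P$ with local coordinates
$(z,t)\in\C^n\times\R^s$ in which $\pi(z,t)=t$, the changes of coordinates
being holomorphic in $z$. The fibers $M_t$ are complex manifolds. We write
$T\pi$ and $\overline{T\pi}$ for the bundles spanned by the $\de/\de z_k$
and by the $\de/\de\bar z_k$, and $\tO$ for the sheaf of smooth functions
holomorphic in $z$.

A \emph{deformation of foliations} is a locally finitely presented
$\tO$-submodule $\tmF$ of $\tO(T\pi)$ which is closed under the Lie bracket.
Its \emph{normal sheaf} is $\mN:=\tO(T\pi)/\tmF$. It has \emph{rank} $p$ if
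its local generators span a space of dimension $p$ at the points of a dense
open set. The \emph{singular set} $S$ is the closed set where they span
less; by Cramer's rule this is also the set where $\mN$ is not free. The
restrictions of the generators to $M_t$ generate a holomorphic foliation
$\mF_t$, which is non-singular of rank $p$ on $M_t\setminus S$.

A \emph{$C^\infty$ locally free resolution} of $\mN$ is an exact sequence of
sheaves
\begin{equation}\label{resol}
0\to E_m\to\cdots\to E_0\to\mN\otimes_{\tO}\mathcal C^\infty_{\tM}\to0,
\end{equation}
where the $E_j$ are smooth complex vector bundles on $\tM$, identified with
their sheaves of sections. On $\tM\setminus S$ the sheaf $\tmF$ spans a
subbundle $\tF$ of $T\pi$, and \eqref{resol} is an exact sequence of vector
bundles ending with $\tN:=T\pi/\tF$. It therefore stays exact on
$M_t\setminus S$, where $\tN$ is the normal bundle of $\mF_t$.

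\section{Bott vanishing and residues on one fiber}\label{fiber}

Everything in this section is due to Baum and Bott
\cite[Sections 3--5]{BB}. Let $U$ be a complex manifold of dimension $n$
and $Z\subset U$ a compact set. On $U\setminus Z$ let $\mF$ be a
non-singular foliation of rank $p$, with tangent bundle $F$ and normal
bundle $N$. Let $E_0,\dots,E_m$ be smooth vector bundles on $U$, with an
exact sequence
\begin{equation}\label{seq}
0\to E_m\to\cdots\to E_0\to N\to0\qquad\text{on } U\setminus Z.
\end{equation}

The bundle $L:=F\oplus\overline{TU}$ is involutive, and it is the kernel of
the projection $\rho$ from the complexified tangent bundle onto $N$. A
connection $\nabla$ for $N$ is \emph{basic} if
\begin{equation}\label{basic}
\nabla_X\,\rho Y=\rho[X,Y]
\end{equation}
for all sections $X$ of $L$ and all complex vector fields $Y$. In other
words, $\nabla$ is of type $(1,0)$ and extends the action of $\mF$ on $N$.

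A family $\nabla^\bullet$ of connections $\nabla^j$ for the $E_j$ is
\emph{compatible} with $\nabla$ if the maps in \eqref{seq} commute with the
connections. It is \emph{fitted} if it is defined on all of $U$ and is
compatible with a basic connection outside a compact set $C$, with
$Z\subset C\subset U$. The Chern forms of the family are defined by
$c(\nabla^\bullet):=\prod_j c(\nabla^j)^{(-1)^j}$. Substituting them for the
elementary symmetric functions in $\va$ gives a closed $2d$-form
$\va(\nabla^\bullet)$. We always assume $d>n-p$.

\begin{lemma}\label{vanish}
If $\nabla^\bullet$ is fitted, then $\va(\nabla^\bullet)=0$ outside $C$. For
a closed $(2n-2d)$-form $\tau$ on $U$, the integral
$\int_U\va(\nabla^\bullet)\wedge\tau$ is the same for all fitted families.
\end{lemma}

\begin{proof}
Let $B_j$ be the image of $E_j$ in \eqref{seq}, so that $B_0=N$ and
$B_{m+1}=0$. Outside $C$, compatibility gives connections for the $B_j$
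which are respected by $0\to B_{j+1}\to E_j\to B_j\to0$. The curvature of
$\nabla^j$ is thus block triangular, and the product defining
$c(\nabla^\bullet)$ telescopes to $c(\nabla)$. By \eqref{basic} and the
Jacobi identity, the curvature of $\nabla$ vanishes on $L\times L$. Its
entries therefore lie in the ideal generated by the annihilator of $L$. This
annihilator has rank $n-p<d$, so $\va(\nabla)=0$.

Given two fitted families, form
$(1-u)\nabla^\bullet+u\nabla'^\bullet$ on $U\times\R$. Outside
$(C\cup C')\times\R$ it is compatible with a connection satisfying
\eqref{basic} for $L\oplus\C\,\de/\de u$, whose annihilator again has rank
$n-p$. Hence its $\va$-form vanishes there, and Stokes' theorem on
$U\times[0,1]$ gives the second assertion.
\end{proof}

\begin{definition}
The \emph{Baum-Bott residue} of $\mF$ at $Z$, formed with $E_\bullet$, is the
functional on closed forms
\begin{equation}\label{defres}
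\BB_\va(\mF;Z)(\tau):=\int_U\va(\nabla^\bullet)\wedge\tau,
\qquad \nabla^\bullet\ \text{fitted}.
\end{equation}
\end{definition}

Fitted families exist with $C$ in any given neighborhood of $Z$, as the
construction in the next section shows when $P$ is a point. So the residue
is unchanged when $U$ shrinks, and it is additive over disjoint compact
pieces of $Z$. For $\mF_t$ we use the bundles $E_j|_{M_t}$.

\begin{remark}
In \cite[(5.4)]{BS} the residue is written as
\[
\int_R\va(\nabla_1^\bullet)\wedge\tau-
\int_{\de R}\va(\nabla_0^\bullet,\nabla_1^\bullet)\wedge\tau .
\]
Here $R$ is a compact neighborhood of $Z$ with smooth boundary,
$\nabla_0^\bullet$ is compatible with a basic connection off $Z$, and
$\va(\cdot,\cdot)$ is the Bott difference form. The value does not depend on
the family $\nabla_1^\bullet$ on $U$ (see \cite[Ch.~II, 8]{Su}). If we take
$\nabla_1^\bullet=\nabla_0^\bullet$ outside a compact subset of the interior
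of $R$, the second integral is zero and the first is \eqref{defres}. The two
definitions therefore agree.
\end{remark}

\section{Residues on deformations of manifolds}\label{res}

\begin{theorem}\label{main}
Let $\tmF$, $\va$ and $\tilde\tau$ be as in Theorem \ref{intro}, and let
$t_0\in P$. Let $W\subset\tM$ be a relatively compact open set whose
boundary does not meet $S\cap M_{t_0}$. Then for $t$ near $t_0$ the set
$Z_t:=S\cap W\cap M_t$ is compact, and $\BB_\va(\mF_t;Z_t)(\tau_t)$ is a
$C^\infty$ function of $t$.
\end{theorem}

\begin{proof}
We first work on $\tM\setminus S$. Let $\rho:T\pi\oplus\overline{T\pi}\to\tN$
be the projection, whose kernel is $\tF\oplus\overline{T\pi}$. Choose a smooth
right inverse $\sigma$ of $\rho$, a smooth projection $h$ of $T\tM\otimes\C$
onto $\ker\rho$, and any connection $D$ for $\tN$. For a vector field $X$
and a section $\nu$ of $\tN$ put
\begin{equation}\label{bott}
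\nabla_X\nu:=\rho[hX,\sigma\nu]+D_{X-hX}\,\nu .
\end{equation}
The bracket is tangent to the fibers, since $hX$ and $\sigma\nu$ are. The
formula is linear over functions in $X$ because $\rho h=0$, and it obeys the
Leibniz rule because $\rho\sigma=\mathrm{id}$. So $\nabla$ is a connection.
Its restriction to $M_t\setminus S$ is basic. Indeed, on that fiber
$L=\ker\rho$ is involutive and contains $Y-\sigma\rho Y$, so for $X$ in $L$
\[
\nabla_X\,\rho Y=\rho[X,\sigma\rho Y]=\rho[X,Y].
\]

Next, split the exact sequence \eqref{resol} over $\tM\setminus S$ as
$E_j=B_j\oplus B_{j+1}$, where $B_0=\tN$ and each map is the projection onto
$B_j$ followed by its inclusion. Give $B_0$ the connection $\nabla$ and the
other $B_j$ any connections. The direct sums $\nabla^j$ are compatible
with $\nabla$.

Now we cut off. The set $Z_{t_0}=S\cap\overline W\cap M_{t_0}$ is compact, so
there is a function $\chi\in C^\infty_c(W)$ equal to $1$ on an open
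neighborhood $O\subset W$ of it. The compact set
$(S\cap\overline W)\setminus O$ misses $M_{t_0}$, hence it misses
$\pi^{-1}(V)$ for some open neighborhood $V$ of $t_0$. Thus $Z_t$ is compact
and contained in $O$ for $t\in V$. If $D^j$ is any connection for $E_j$ on
$\tM$, then
\[
\widehat\nabla^j:=\chi D^j+(1-\chi)\nabla^j
\]
is a smooth connection on the whole of $W\cap\pi^{-1}(V)$. For $t\in V$ the
restriction of $\widehat\nabla^\bullet$ to $W\cap M_t$ is fitted, with
$C=M_t\cap\supp\chi$. Since Chern forms commute with restriction,
\eqref{defres} reads
\[
\BB_\va(\mF_t;Z_t)(\tau_t)=
\int_{W\cap M_t}\va(\widehat\nabla^\bullet)\wedge\tilde\tau .
\]
The form under the integral is smooth and does not depend on $t$. By Lemma
\ref{vanish}, its restriction to each fiber vanishes outside the compact set
$\supp\chi$. A partition of unity turns the integral into a finite sum of
integrals over $\C^n$ of smooth functions of $(z,t)$, supported in a fixed
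compact set of values of $z$. Such integrals are smooth in $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro}]
Fix $t_0$. As $S_{t_0}$ is compact and $S'$ is isolated, there is a
relatively compact open set $W\supset S_{t_0}$ with
$\overline W\cap S\subset S'$. By properness $\pi(S'\setminus W)$ is closed,
and it does not contain $t_0$. Hence $Z_t=S_t$ for $t$ near $t_0$, and
Theorem \ref{main} applies.
\end{proof}

\begin{remark}
Suppose only that the $S_t$ are compact. Since $S_{t_0}$ is a union of
components of the analytic set $S\cap M_{t_0}$, we can still choose $W$ in
Theorem \ref{main} with $Z_{t_0}=S_{t_0}$. So the residues near $S_{t_0}$
always add up to a smooth function. The residue at $S_t$ is continuous at
$t_0$ exactly when the residue at $S_t\setminus Z_t$ minus the residue at
$Z_t\setminus S_t$ tends to zero.
\end{remark}

\section{Two examples and a complement}\label{examples}

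We use the fact that, for $\va=c_n$, the residue at a non-degenerate zero of
a vector field is $1$ (see \cite[(0.7)]{BB}).

\begin{example}\label{escape}
Compactness of the $S_t$ cannot replace properness. On
$\tM=\C^2\times\C$, with $P=\C$, let $\tmF$ be generated by
\[
(x-1)(1-tx)\frac{\de}{\de x}+y\frac{\de}{\de y}.
\]
This sheaf is free, so $\mN$ has a resolution. The set $S$ consists of the
curves $\{x=1,\ y=0\}$ and $\{tx=1,\ y=0\}$. They meet at $t=1$, so $S$ is
connected, and all its fibers are finite. Yet $\BB_{c_2}(\mF_t;S_t)$ equals
$2$ for small $t\ne0$ and equals $1$ for $t=0$.
\end{example}

Let $\mI_t$ be the ideal of smooth functions on $P$ vanishing at $t$. In
\cite{BS} the foliation $\mF_t$ is introduced as $\tmF/\mI_t\tmF$, and is
regarded as a subsheaf of $\mathcal O(TM_t)$ by \cite[Lemma 3.4]{BS}. This is
correct if $\tmF$ is locally free and $S\cap M_t$ is nowhere dense in $M_t$.
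In general it is an assumption.

\begin{example}
On $\tM=\C\times\R$ let $\tmF$ be generated by $z\,\de/\de z$ and
$t\,\de/\de z$. Then $S=\{(0,0)\}$, and the Koszul complex of $(z,t)$ is a
resolution of $\mN$. The class of $t\,\de/\de z$ in $\tmF/\mI_0\tmF$ is not
zero, but it restricts to the zero vector field. Since $S_t$ is empty for
$t\neq0$, the $c_1$-residue formed with the Koszul complex is $0$ for all
$t$, by Theorem \ref{intro}. The vector field $z\,\de/\de z$, which generates
$\mF_0$, has residue $1$.
\end{example}

When the assumption holds, the residues in Theorem \ref{intro} are the usual
ones, computed from a resolution of the normal sheaf of $\mF_t$. This is a
$C^\infty$ analogue of the rigidity of $\Tor$, which Corr\^ea and Suwa
\cite{CS} use in the same way for real analytic resolutions.

\begin{proposition}\label{exact}
If $\tmF/\mI_t\tmF\to\mathcal O(TM_t)$ is injective, then $E_\bullet|_{M_t}$
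is a $C^\infty$ locally free resolution of the normal sheaf of $\mF_t$.
\end{proposition}

\begin{proof}
Take coordinates in which the fiber is $M_0$, and let $I$ be the ideal of
$\mathcal C^\infty_{\tM}$ generated by $t_1,\dots,t_s$. Tensor products are
right exact, so we only need exactness of the restricted complex at $E_j$ for
$j\geq1$. The homology there is
$\Tor_j(\mN\otimes\mathcal C^\infty_{\tM},\mathcal C^\infty_{\tM}/I)$.

Let $X_1,\dots,X_a$ be local generators of $\tmF$. The vanishing of $\Tor_1$
means that every smooth linear relation among the $X_i|_{M_0}$ extends to a
relation among the $X_i$. For holomorphic relations this is the hypothesis.
These generate the smooth relations, because the ring of smooth germs is flat
over the ring of holomorphic germs (\cite[Ch.~VI]{Ma}; see also \cite{An}).

Assume now exactness at $E_j$, and write $f$ for the maps in \eqref{resol}.
We work with sections over a small product chart; by partitions of unity,
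taking sections preserves exactness. It suffices to show that every
$v\in IE_j$ with $fv=0$ lies in $f(IE_{j+1})$. For then any $u\in E_{j+1}$
with $fu\in IE_j$ is congruent modulo $I$ to a cycle, hence to a boundary.

If $v=\sum_{|\alpha|=k}t^\alpha v_\alpha$ with $k\geq1$, then $fv=0$ forces
$fv_\alpha=0$ on $M_0$. So $v_\alpha=fw_\alpha$ on $M_0$, and subtracting
$f(\sum t^\alpha w_\alpha)$ raises the order of vanishing of $v$. Iterating,
and summing the corrections by Borel's lemma, we may assume that $v$ vanishes
to infinite order on $M_0$. The sections $t_iv/|t|^2$ are then smooth and are
killed by $f$. By exactness of \eqref{resol} they are of the form $fw_i$, and
$v=f(\sum t_iw_i)$.
\end{proof}

\end{document}
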